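# Spectral gaps and convergence to equilibrium for eventually positive semigroups on $L_p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Theorems of Weis, Vogt and Arnold say that the spectrum of the generator decides whether an eventually positive $C_0$-semigroup on $L_p$ decays exponentially. We prove that for $1<p<\infty$ it also controls convergence to equilibrium. A spectral gap $\gamma$ below a leading eigenvalue of finite multiplicity forces the exponential rate $c_p\gamma$, where $c_p=\frac12\min\{p-1,\frac1{p-1}\}$. No resolvent estimate, compactness or time regularity is assumed. The constant $c_2=\frac12$ is optimal, and the theorem fails on $L_1$. We also prove a Gearhart–Prüss theorem for the peripheral spectrum on $L_p$. Finally, we show that the boundary spectrum of every uniformly eventually positive semigroup on a Banach lattice is cyclic.

## 1. Introduction

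Let $T$ be a $C_0$-semigroup with generator $A$ on a complex Banach lattice. It is *individually eventually positive* if for every $f\ge0$ there is $t_f$ such that $T(t)f\ge0$ for $t\ge t_f$. It is *uniformly eventually positive* if $t_f$ can be chosen independently of $f$.

### Known results

On $L_p$ the growth bound $\omega_0(T)$ equals the spectral bound $s(A)$ in three successively more general cases:

- $T$ is positive (Weis [We1, We2]; see also [MS]);
- $T$ is uniformly eventually positive (Vogt [Vo]);
- $T$ is individually eventually positive (Arnold [Ar], answering Vogt's question).

Coine, Laforge and Ricard [CLR] extended Weis' theorem to noncommutative $L_p$-spaces.

These results give no decay when $s(A)=0$, which is the case whenever the system tends to a nonzero equilibrium. One then wants to know whether a gap between $0$ and the rest of $\sigma(A)$ yields exponential convergence. For general semigroups it does not, even on Hilbert space [Za]. Positivity does not turn arbitrary gaps in the spectrum into exponential dichotomies either [MS].

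The available criteria need more than the spectrum. They use resolvent bounds on Hilbert space [Ge, Pr], Fourier multiplier bounds [LM], or properties of the semigroup itself, such as quasi-compactness or norm continuity at infinity [MM, Th, AG].

### New results

A *Riesz point* of $A$ is a pole of the resolvent whose spectral projection has finite rank. Let $\mu$ be any measure, let $1<p<\infty$ with conjugate exponent $p'$, and put
$$\theta=\min\{p/p',\,p'/p\},\qquad c_p=\theta/2 .$$

**Theorem A.** *Let $T$ be an individually eventually positive $C_0$-semigroup on $L_p(\mu)$ with $s(A)\le0$. Let $\gamma\ge0$, and suppose that $\sigma(A)\cap\{\operatorname{Re}\lambda>-\gamma\}$ consists of finitely many Riesz points. Let $\Pi$ be the sum of their spectral projections. Then for every $\varepsilon>0$ there is $M_\varepsilon$ with*
$$\|T(t)(I-\Pi)\|\le M_\varepsilon\, e^{-(c_p\gamma-\varepsilon)t}\qquad(t\ge0).$$
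*The constant $c_2=\frac12$ is optimal, even for Markov semigroups. On $L_1$ the statement is false with any positive constant in place of $c_p$, even for positive semigroups.*

After rescaling, the case $\gamma=0$ is the Weis–Vogt–Arnold theorem, which our proof does not use. To my knowledge the case $\gamma>0$ is new even for Markov semigroups on $L_2$.

Theorem A can also be stated in terms of the essential growth bound $\omega_{\rm ess}(T)$. Let $s_e(A)$ be the infimum of all $a$ such that $\sigma(A)\cap\{\operatorname{Re}\lambda>a\}$ consists of finitely many Riesz points. If $s(A)>-\infty$, then
$$c_p\,\bigl(s(A)-s_e(A)\bigr)\ \le\ \omega_0(T)-\omega_{\rm ess}(T)\ \le\ s(A)-s_e(A).$$
The second inequality uses the general fact $s_e(A)\le\omega_{\rm ess}(T)$ [EN, Thm. V.3.1]. Thus the gaps of the generator and of the semigroup are always comparable.

If $s(A)=0$, the Weis–Vogt–Arnold theorem says that $T(t)$ has no spectrum outside the unit circle. The next theorem determines the spectrum on the circle.

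**Theorem B.** *Let $T$ be an individually eventually positive $C_0$-semigroup on $L_p(\mu)$ with $s(A)=0$, and let $t>0$.*

1. *For $\beta\in\mathbb R$, we have $e^{i\beta t}\notin\sigma(T(t))$ if and only if the resolvent $R(\cdot,A)$ exists and is bounded on $i\beta+\frac{2\pi i}{t}\mathbb Z$.*
2. *If $0$ is a Riesz point, then $\sigma(T(t))$ and the closure of $e^{t\sigma(A)}$ have the same intersection with the unit circle.*
3. *The semigroup converges in operator norm if and only if $0$ is a first order pole, $\sigma(A)\cap i\mathbb R=\{0\}$, and $\sup_{|\xi|\ge1}\|R(i\xi,A)\|<\infty$.*

The last theorem describes the spectrum of $A$ on the critical line.

**Theorem C.** *Let $T$ be a uniformly eventually positive $C_0$-semigroup on a complex Banach lattice. If $s(A)+i\beta\in\sigma(A)$ with $\beta\in\mathbb R$, then $s(A)+ik\beta\in\sigma(A)$ for all $k\in\mathbb Z$. This fails in general for individually eventually positive semigroups.*

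For positive semigroups satisfying a growth condition, cyclicity is classical [Na, Thm. C-III-2.10]. Arora and Glück [AG] left open whether that result extends to uniformly eventually positive semigroups; see [Aro] for partial results. Theorem C answers this without any growth condition.

The long-standing cyclicity problem for positive operators, surveyed in [Gl], is the subject of a recent preprint of Dobrick [Do]. I claim no priority for the cyclicity statement in the positive case.

### Method

Theorem A rests on two inequalities for operators that have a positive majorant. The first (Lemma 3) bounds a convolution operator on $L_p$ by a power of the supremum of its symbol. The second (Lemma 5) is a quantitative form of the Dodds–Fremlin theorem [DF]. It turns information on the spectrum into estimates that are uniform in the frequency, and it produces the factor $\frac12$.

## 2. Preliminaries

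We write $r(B)$ for the spectral radius of an operator $B$, $r_e(B)$ for its essential spectral radius, and $\|B\|_e$ for its distance to the compact operators. For $P\ge0$, the notation $B\prec P$ means that $|Bf|\le P|f|$ for all $f$. The pairing is $\langle f,g\rangle=\int fg\,d\mu$.

For compactly supported $\psi\in L_1(\mathbb R_+)$ put
$$T(\psi)=\int\psi(t)T(t)\,dt .$$
Then $T(\psi)T(\psi')=T(\psi*\psi')$. We write $e_\xi(t)=e^{-i\xi t}$.

The following lemma is classical [HP, Ch. XVI] and holds on every Banach space.

**Lemma 1.** *Every nonzero point of $\sigma(T(\psi))$ equals $\int\psi(t)e^{\lambda t}dt$ for some $\lambda\in\sigma(A)$.*

*Proof.* Take a maximal commutative algebra of operators containing all $T(t)$. It contains $T(\psi)$ and the resolvents of $A$, and spectra in it agree with operator spectra. Let $\chi$ be a character with $\chi(T(\psi))\ne0$.

The map $t\mapsto T(t)T(\psi)$ is norm continuous. Hence $t\mapsto\chi(T(t))$ is continuous and multiplicative, so it equals $e^{\lambda t}$ for some $\lambda$. For large $\nu$, apply $\chi$ to the norm convergent integrals
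$$T(\psi)^2=\int\psi(t)T(t)T(\psi)\,dt,\qquad R(\nu,A)T(\psi)=\int_0^\infty e^{-\nu t}T(t)T(\psi)\,dt .$$
This gives $\chi(T(\psi))=\int\psi(t)e^{\lambda t}dt$ and $\chi(R(\nu,A))=(\nu-\lambda)^{-1}$. The second identity implies $\lambda\in\sigma(A)$. ∎

We apply this with $\phi=1_{[\tau,\tau+1]}$, where $\tau\ge0$. On the closed left half-plane, the function $\Phi(\lambda)=\int\phi(t)e^{\lambda t}dt$ satisfies
$$|\Phi(\lambda)|\le e^{\tau\operatorname{Re}\lambda},\qquad \sup_{|\lambda|\ge\delta}|\Phi(\lambda)|<1\quad(\delta>0).\tag{1}$$
The second bound holds because $|\Phi(\lambda)|<1$ and $|\Phi(\lambda)|\le2/|\lambda|$ for $\lambda\neq0$. In particular,
$$s(A)\le0\ \Longrightarrow\ r(T(e_\xi\phi))\le1,\text{ with strict inequality if } i\xi\notin\sigma(A).\tag{2}$$

From here to the end of Section 5, $E=L_p(\mu)$ and $T$ is individually eventually positive. The next lemma deals with the lack of a common positivity time; compare [Ar].

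**Lemma 2.** *There are $t_0,C\ge0$ with the following property. For every $0\le\phi\in L_1$ with compact support in $[t_0,\infty)$ there is a positive operator $P_\phi$ such that*

- *$T(\psi)\prec P_\phi$ whenever $|\psi|\le\phi$;*
- *$P_\phi-T(\phi)$ is compact;*
- *$\|P_\phi\|\le C\|T(\phi)\|$.*

*Proof.* The closed cones $\{f\ge0: T(t)f\ge0\text{ for all }t\ge n\}$ cover $E_+$. By Baire's theorem one of them has an interior point relative to $E_+$. After scaling we obtain $t_0$ and $u\ge0$ such that
$$T(t)(u+f)\ge0\qquad(t\ge t_0,\ f\ge0,\ \|f\|\le1).$$
In particular $T(t)$ is real and $T(t)u\ge0$ for $t\ge t_0$.

Put $w=T(\phi)u$. For $f\ge0$ define
$$Df=\sup\Bigl\{-\sum_{j=1}^mT(\psi_j)f_j:\ m\in\mathbb N,\ 0\le\psi_j\le\phi,\ f_j\ge0,\ \sum_jf_j=f\Bigr\}.$$
Each element of this set has the form $-\int\phi(t)T(t)h(t)\,dt$ with $0\le h(t)\le f$, so it is at most $\|f\|w$. Thus the supremum exists and $0\le Df\le\|f\|w$. By the Riesz decomposition property, $D$ is additive on $E_+$. It therefore extends to a positive operator with $|Df|\le\|f\|w$ for all $f$.

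To see that $D$ is compact, let $f_n\to0$ weakly. For almost every $x$, the map $f\mapsto (Df)(x)$ is linear and bounded by $w(x)\|f\|$ on the countable $(\mathbb Q+i\mathbb Q)$-span of the $f_n$. It extends to a bounded functional on $E$, so $(Df_n)(x)\to0$. Dominated convergence gives $\|Df_n\|\to0$. Since $E$ is reflexive, $D$ is compact.

Set $P_\phi=T(\phi)+2D$ and $C=1+2\|u\|$. For real $\psi$ with $|\psi|\le\phi$,
$$T(\psi)=T(\phi)-2T\bigl(\tfrac{\phi-\psi}2\bigr)\le P_\phi .$$
For complex $\psi$, apply this to $\operatorname{Re}(e^{i\alpha}\psi)$ for all real $\alpha$. This gives $|T(\psi)f|\le P_\phi f$ for $f\ge0$. The inequality $|T(\psi)f|\le P_\phi|f|$ follows for simple $f$, and then for all $f$ by density. ∎

## 3. A multiplier inequality

Let $\mathbb T=\mathbb R/\mathbb Z$. Let $K:\mathbb R\to\mathcal L(E)$ be bounded, strongly measurable and compactly supported. For $F\in L_p(\mathbb T;E)$ and $k\in\mathbb Z$ put
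$$(\mathcal KF)(s)=\int_{\mathbb R} K(t)F(s-t)\,dt,\qquad \widehat K(k)=\int_{\mathbb R} e^{-2\pi ikt}K(t)\,dt .$$

**Lemma 3.** *Suppose that $\int h(t)K(t)\,dt\prec P$ for all measurable $h$ with $|h|\le1$. Then*
$$\|\mathcal K\|_{\mathcal L(L_p(\mathbb T;E))}\le\Bigl(\sup_k\|\widehat K(k)\|\Bigr)^{\theta}\,\|P\|^{1-\theta}.$$

The proof combines Plancherel's theorem with a change of density, an idea that underlies Weis' original argument [We1].

*Proof.* *Reduction to matrices.* It suffices to test $\mathcal K$ on pairs of functions whose values are linear combinations of the indicators of finitely many disjoint sets $\Omega_1,\dots,\Omega_n$ of finite positive measure. Replace each operator $S$ by the matrix
$$S_{ij}=\mu(\Omega_i)^{-1/p'}\mu(\Omega_j)^{-1/p}\langle S1_{\Omega_j},1_{\Omega_i}\rangle ,$$
whose norm on $\ell_p^n$ is at most $\|S\|$. We may thus assume $E=\ell_p^n$.

The hypothesis gives $\int|K_{ij}(t)|\,dt\le P_{ij}$. Increasing the entries of $P$ by an arbitrarily small amount and scaling, we may assume that all $P_{ij}>0$ and $\|P\|=1$. Put $m=\sup_k\|\widehat K(k)\|$.

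*Change of density.* Choose a unit vector $a\ge0$ such that $b=Pa$ is a unit vector. Then $\langle a,P^{\mathsf T}b^{p-1}\rangle=1$ and $\|P^{\mathsf T}b^{p-1}\|_{p'}\le1$. Equality in Hölder's inequality gives $P^{\mathsf T}b^{p-1}=a^{p-1}$. In particular, all entries of $a$ and $b$ are strictly positive.

For $1\le q\le\infty$, let $X_q$ and $Y_q$ be $\mathbb C^n$ with the weighted norms
$$\|x\|_{X_q}=\|x/a\|_{\ell_q(a^p)},\qquad \|y\|_{Y_q}=\|y/b\|_{\ell_q(b^p)} .$$
Then $X_p=Y_p=\ell_p^n$, and $P:X_q\to Y_q$ is a contraction for $q=1$ and $q=\infty$. For these two values of $q$, the operators $\widehat K(k):X_q\to Y_q$ and $\mathcal K:L_q(\mathbb T;X_q)\to L_q(\mathbb T;Y_q)$ are therefore contractions too.

*Interpolation.* Let $p\le2$. Riesz–Thorin interpolation between $p$ and $\infty$ gives $\|\widehat K(k)\|_{X_2\to Y_2}\le m^{p/2}$. By Plancherel's theorem, $\mathcal K$ has norm at most $m^{p/2}$ for $q=2$. Interpolating between $2$ and $1$, it has norm at most $(m^{p/2})^{2/p'}=m^{\theta}$ for $q=p$.

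For $p\ge2$, interchange the roles of $1$ and $\infty$. The resulting bound is $(m^{p'/2})^{2/p}=m^\theta$. ∎

We now fix the following setting. Assume $s(A)\le0$. Let $\Pi$ be a projection commuting with $T$ such that $\Pi\prec\Pi_0$ for some positive operator $\Pi_0$. Let $\tau\ge t_0$ and put
$$\phi=1_{[\tau,\tau+1]},\qquad B_\xi=T(e_\xi\phi)(I-\Pi),\qquad P_n=P_{\phi^{*n}}(I+\Pi_0).$$
By Lemma 2, $T(\psi)(I-\Pi)\prec P_n$ whenever $|\psi|\le\phi^{*n}$. Together with (2), that lemma gives
$$B_\xi^n\prec P_n,\qquad \limsup_n\|P_n\|^{1/n}\le1.\tag{3}$$
For $\beta\in\mathbb R$ let
$$\varrho(\beta)=\lim_{n\to\infty}\ \sup_{k\in\mathbb Z}\|B_{\beta+2\pi k}^n\|^{1/n}.$$
This is the spectral radius of the direct sum of the operators $B_{\beta+2\pi k}$.

**Proposition 4.** *Let $\omega,\beta\in\mathbb R$. If $e^{\omega+i\beta}$ is an approximate eigenvalue of $T(1)|_{\ker\Pi}$, then*
$$\int_\tau^{\tau+1}e^{\omega t}dt\le\varrho(\beta)^\theta .$$

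*Proof.* We use periodised orbits, as in [LM]. Put $\lambda=\omega+i\beta$, and choose unit vectors $f_m\in\ker\Pi$ with $T(1)f_m-e^\lambda f_m\to0$. Define
$$F_m(s)=e^{-\lambda s}T(s)f_m\qquad(0\le s<1)$$
and extend periodically. Since $\|T(1)f_m\|\le\|T(1-s)\|\,\|T(s)f_m\|$, we have $\liminf_m\|F_m\|_{L_p(\mathbb T;E)}>0$.

Let $0\le s<1$ and $t\ge0$, and let $j\ge0$ be the integer with $s-t+j\in[0,1)$. Then
$$T(t)F_m(s-t)=e^{\lambda t}e^{-\lambda s}T(s)\bigl[e^{-\lambda j}T(j)f_m\bigr]=e^{\lambda t}F_m(s)+o(1)$$
as $m\to\infty$, uniformly in $s$ and in bounded $t$.

Fix $n$ and let $K(t)=e^{-i\beta t}\phi^{*n}(t)T(t)(I-\Pi)$. It follows that $\mathcal KF_m=\Phi(\omega)^nF_m+o(1)$, so $\Phi(\omega)^n\le\|\mathcal K\|$. Since $\widehat K(k)=B^n_{\beta+2\pi k}$, Lemma 3 gives
$$\Phi(\omega)^n\le\sup_k\|B_{\beta+2\pi k}^n\|^\theta\,\|P_n\|^{1-\theta}.$$
Take $n$-th roots and use (3). ∎

## 4. From spectral radii to uniform estimates

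The spectrum of $A$ controls each $r(B_\xi)$. To control $\varrho(\beta)$ we must interchange a limit and a supremum. This is impossible for general semigroups, and it is where we use positivity a second time.

**Lemma 5.** *Let $B\prec P$ on an $L_p$-space, $1<p<\infty$. If $f_n\to0$ weakly and $\|f_n\|\le1$, then*
$$\limsup_n\|Bf_n\|^2\le\|P\|\,\|P\|_e .$$

*Proof.* *Step 1: a finite inequality.* Let $V=\sum_j\langle\,\cdot\,,h_j\rangle k_j$ be an operator of finite rank, and put $c_V=\sum_j\|h_j\|_{p'}\|k_j\|_p$. Let $f_1,\dots,f_N$ lie in the unit ball of $L_p$, and $g_1,\dots,g_N$ in the unit ball of $L_{p'}$. Put
$$\eta=\sup_{\|h\|_{p'}\le1}\Bigl(\frac1N\sum_{n=1}^N|\langle f_n,h\rangle|^p\Bigr)^{1/p}.$$
We claim that
$$\Bigl|\frac1N\sum_{n=1}^N\langle Bf_n,g_n\rangle\Bigr|^2\le\|P\|\bigl(\|P-V\|+c_V\eta\bigr).\tag{4}$$

Both sides are continuous in the $f_n$ and $g_n$. So we may assume that these functions are linear combinations of the indicators of finitely many disjoint sets $\Omega_i$ of finite measure. Define
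$$F=\Bigl(\frac1N\sum_n|f_n|^p\Bigr)^{1/p},\qquad G=\Bigl(\frac1N\sum_n|g_n|^{p'}\Bigr)^{1/p'},\qquad H(x,y)=\frac1N\sum_nf_n(x)g_n(y).$$
Then $\|F\|_p\le1$, $\|G\|_{p'}\le1$ and $|H|\le F\otimes G$. With the convention $0/0=0$, put
$$W=\frac{|H|^2}{F\otimes G}=\frac1{N^2}\sum_{n,m}f_{nm}\otimes g_{nm},\qquad f_{nm}=\frac{f_n\overline{f_m}}F,\quad g_{nm}=\frac{g_n\overline{g_m}}G .$$

For an operator $S$, define $[S,f\otimes g]=\langle Sf,g\rangle$ and extend linearly. On the step functions in question, $[S,\cdot]$ is summation against the weights $\langle S1_{\Omega_i},1_{\Omega_j}\rangle$. The weights of $P$ are nonnegative and dominate the moduli of those of $B$. The Cauchy–Schwarz inequality therefore gives
$$|[B,H]|^2\le[P,|H|]^2\le[P,F\otimes G]\,[P,W]\le\|P\|\,[P,W].$$

We split $[P,W]=[P-V,W]+[V,W]$. Pointwise,
$$N^{-2}\sum_{n,m}|f_{nm}|^p=F^p,\qquad N^{-2}\sum_{n,m}|g_{nm}|^{p'}=G^{p'}.$$
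Hence Hölder's inequality yields
$$|[P-V,W]|\le\|P-V\|\,\frac1{N^2}\sum_{n,m}\|f_{nm}\|_p\|g_{nm}\|_{p'}\le\|P-V\|.$$
For the second term, note that $0\le W\le|H|$. By duality and Hölder's inequality, $\|H(\cdot,y)\|_p\le\eta\,G(y)$. So
$$|[V,W]|\le\sum_j\iint|H(x,y)|\,|h_j(x)|\,|k_j(y)|\,d\mu(x)\,d\mu(y)\le c_V\eta .$$
This proves (4).

*Step 2: making $\eta$ small.* Let $(f_n)$ be a weakly null sequence in the unit ball, and let $\delta>0$. For $x\ne0$, let $x^*$ be its norming functional, which depends continuously on $x$. Since $L_p$ is uniformly smooth, there is $L>0$ such that
$$\|x+y\|\le\|x\|+|\langle y,x^*\rangle|+\delta\qquad(\|x\|\ge L,\ \|y\|\le1).$$
Pass successively to a subsequence such that $|\langle f_n,x^*\rangle|\le\delta$ for all $x=\sum_{j<n}c_jf_j$ with $|c_j|\le1$ and $\|x\|\ge L$. This is possible because at each stage these $x^*$ form a compact set.

By induction, $\|\sum_{j\le N}c_jf_j\|\le L+1+2\delta N$ whenever $|c_j|\le1$. For large $N$ it follows that
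$$\eta^p\le\sup_{\|h\|_{p'}\le1}\frac1N\sum_{n\le N}|\langle f_n,h\rangle|\le3\delta .$$

*Step 3.* Let $0\le a<\limsup_n\|Bf_n\|$. Pass to a subsequence with $\|Bf_n\|>a$, and choose unit vectors $g_n$ with $\langle Bf_n,g_n\rangle=\|Bf_n\|$. Steps 1 and 2 give $a^2\le\|P\|\,\|P-V\|$ for every $V$ of finite rank. Compact operators on $L_p$ are norm limits of operators of finite rank, so $a^2\le\|P\|\,\|P\|_e$. ∎

**Proposition 6.** *Let $(B_\xi)$ be any family of operators on $E$, and suppose $B_\xi^n\prec P_n$ for all $\xi$ and all $n\ge1$. If*
$$\sup_\xi r(B_\xi)\le\rho\qquad\text{and}\qquad\limsup_n\bigl(\|P_n\|\,\|P_n\|_e\bigr)^{1/(2n)}\le\rho,$$
*then $\lim_n\sup_\xi\|B_\xi^n\|^{1/n}\le\rho$.*

*Proof.* The limit is the spectral radius of the $\ell_\infty$-direct sum of the $B_\xi$. Suppose it exceeds $\rho$. Then the direct sum has an approximate eigenvalue $z_0$ with $|z_0|>\rho$. So there are members $S_k$ of the family and unit vectors $x_k$ with
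$$(z_0-S_k)x_k\to0.\tag{5}$$

Let $\mathcal U$ be a free ultrafilter on $\mathbb N$. The ultrapower $E^{\mathcal U}$ is again an $L_p$-space as a Banach lattice [He]. Let $S$ be the operator on it induced by $(S_k)$. Then $z_0$ is an eigenvalue of $S$, and $S^n\prec P_n^{\mathcal U}$. Moreover $\|P_n^{\mathcal U}\|=\|P_n\|$. Since ultrapowers of compact operators are compact, also $\|P_n^{\mathcal U}\|_e\le\|P_n\|_e$.

We claim that $r_e(S)\le\rho$. We may assume $r_e(S)>0$. Take a point $z$ of maximal modulus in the essential spectrum. By stability of the index, $z-S$ is not semi-Fredholm. So there is a bounded sequence without convergent subsequences on which $z-S$ tends to $0$. Passing to a weakly convergent subsequence, subtracting its limit and normalising, we obtain weakly null unit vectors $f_j$ with $(z-S)f_j\to0$. Lemma 5, applied to $S^n$, gives
$$|z|^{2n}\le\|P_n\|\,\|P_n\|_e\qquad(n\ge1).$$
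This proves the claim.

Consequently $z_0$ is isolated in $\sigma(S)$. Choose a closed disc around $z_0$, contained in $\{|z|>\rho\}$, whose boundary $\Gamma$ misses $\sigma(S)$. Each resolvent $R(\cdot,S_k)$ is holomorphic on this disc, because $r(S_k)\le\rho$. By (5), $\|R(z_0,S_k)\|\to\infty$.

The maximum principle now gives points $z_k\in\Gamma$ with $\|R(z_k,S_k)\|\to\infty$. Hence there are unit vectors $y_k$ with $(z_k-S_k)y_k\to0$. Then $\lim_{\mathcal U}z_k\in\Gamma$ is an eigenvalue of $S$, a contradiction. ∎

## 5. Proofs of Theorems A and B

**Proof of the estimate in Theorem A.** Write $\Pi=\sum_j\langle\,\cdot\,,h_j\rangle k_j$. It is dominated by the operator $\Pi_0=\sum_j\langle\,\cdot\,,|h_j|\rangle|k_j|$, which has finite rank. We are therefore in the setting of Proposition 4.

The part of $A$ in $\ker\Pi$ has spectral bound at most $-\gamma$. Lemma 1 and (1) give
$$r(B_\xi)\le e^{-\gamma\tau}\qquad(\xi\in\mathbb R).$$
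The operators $P_n$, $T(\phi)^n$ and $B_0^n$ agree modulo compact operators. Hence
$$\limsup_n\|P_n\|_e^{1/n}\le r(B_0)\le e^{-\gamma\tau}.$$
By (3) and Proposition 6, $\varrho(\beta)\le e^{-\gamma\tau/2}$ for every $\beta$.

Let $\omega$ be the growth bound of $T$ on $\ker\Pi$. We may assume $\omega>-\infty$. Then $T(1)|_{\ker\Pi}$ has an approximate eigenvalue of modulus $e^\omega$, and Proposition 4 gives
$$e^{\omega\tau}\int_0^1e^{\omega t}dt\le e^{-\theta\gamma\tau/2}.$$
This holds for every $\tau\ge t_0$. Letting $\tau\to\infty$ gives $\omega\le-\theta\gamma/2=-c_p\gamma$. ∎

**Proof of Theorem B.** By rescaling time we may take $t=1$. Theorem A with $\gamma=0$ gives $\omega_0(T)=0$. Thus $T(1)$ and its restrictions have spectral radius at most $1$, and their spectral values of modulus $1$ are approximate eigenvalues. Write $\xi_k=\beta+2\pi k$.

We first prove the following statement, for any $\Pi$ as in Proposition 4.

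$(*)$ *If the resolvent of $A|_{\ker\Pi}$ exists and is bounded on $\{i\xi_k:k\in\mathbb Z\}$, then $e^{i\beta}\notin\sigma(T(1)|_{\ker\Pi})$.*

Consider the $C_0$-semigroup $S(s)=\bigoplus_ke^{-i\xi_ks}T(s)$ on $\ell_p(\mathbb Z;\ker\Pi)$. Its growth bound is at most $0$, and its generator is invertible by assumption. Applying (2) to $S$ gives $\varrho(\beta)=r(S(\phi))<1$. Now $(*)$ follows from Proposition 4 with $\omega=0$.

*Part 1.* One implication is $(*)$ with $\Pi=0$. The other follows from the standard formula
$$R(i\xi_k,A)=\bigl(I-e^{-i\beta}T(1)\bigr)^{-1}\int_0^1e^{-i\xi_ks}T(s)\,ds .$$

*Part 2.* The closure of $e^{\sigma(A)}$ is always contained in $\sigma(T(1))$. Suppose $e^{i\beta}$ is not in this closure, and take $\Pi=\Pi_0=0$. The points $i\xi_k$ stay at a fixed positive distance from $\sigma(A)$. Lemma 1 and (1) give $\sup_kr(B_{\xi_k})<1$.

Let $\Pi'$ be the spectral projection at $0$. Then $\|P_n\|_e\le\|T(\phi)^n(I-\Pi')\|$. The right-hand side decays exponentially, by (2) applied on $\ker\Pi'$. Proposition 6 gives $\varrho(\beta)<1$, and Proposition 4 gives $e^{i\beta}\notin\sigma(T(1))$.

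*Part 3.* A norm convergent semigroup is the direct sum of the identity semigroup and an exponentially stable one. Since $s(A)=0$, this gives necessity.

Conversely, assume the stated conditions, and let $\Pi$ be the residue at $0$. Then
$$\Pi f=\lim_{\varepsilon\downarrow0}\varepsilon\int_0^\infty e^{-\varepsilon s}T(s)f\,ds ,$$
so eventual positivity implies $\Pi\ge0$. We may thus take $\Pi_0=\Pi$. The resolvent of $A|_{\ker\Pi}$ is bounded on $i\mathbb R$, so $(*)$ gives $r(T(1)|_{\ker\Pi})<1$. On the range of $\Pi$ the semigroup is the identity. ∎

## 6. Sharpness of Theorem A

### The constant $\frac12$ is optimal on $L_2$

We start from Zabczyk's example [Za]. Let $J_n$ be the nilpotent shift on $\mathbb C^n$. On the Hilbert sum $H=\bigoplus_{n\ge1}\mathbb C^n$ put
$$S(t)=\bigoplus_n e^{t(in-2+J_n)} .$$
Then $\|S(t)\|=e^{-t}$, and the generator has spectrum $\{-2+in:n\ge1\}$. Regard $H$ as a real Hilbert space. The complexified generator then has spectrum $\{-2\pm in:n\ge1\}$.

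Let $T(t)=\Gamma(S(t))$ be the second quantisation, acting on $L_2$ of the Gaussian probability space over $H$ [Ja, Ch. 4]. This is a positive $C_0$-semigroup that preserves constants and expectations. On the $m$-th Wiener chaos it acts as the $m$-th symmetric tensor power of the complexification of $S(t)$.

On the first chaos, the generator has spectral bound $-2$. On the sum of the chaoses of order $m\ge2$, we have $\|T(t)\|\le e^{-2t}$. So $0$ is a Riesz point of multiplicity one, and the rest of $\sigma(A)$ lies in $\{\operatorname{Re}\lambda\le-2\}$.

Theorem A therefore applies with $\gamma=2$, and $\Pi$ is the expectation. But $\|T(t)(I-\Pi)\|=e^{-t}$. Hence $c_2=\frac12$ cannot be increased. ∎

### Failure on $L_1$

Let $\nu$ be the Cantor measure on $[1,2]$, that is, the law of $1+\sum_{j\ge1}2\cdot3^{-j}\epsilon_j$ with independent fair digits $\epsilon_j\in\{0,1\}$. Extend $f\in L_1(-2,0)$ to a function $x$ on $(-2,\infty)$ by the renewal equation
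$$x(t)=\int x(t-s)\,d\nu(s)\qquad(t>0),$$
and put $T(t)f=x(t+\cdot)$. This is a positive $C_0$-semigroup on $L_1(-2,0)$. Its generator is $Af=f'$, with domain
$$\Bigl\{f\in W^{1,1}(-2,0):f(0)=\int f(-s)\,d\nu(s)\Bigr\}.$$
The resolvent is compact. The eigenvalues are the solutions of $L(\lambda)=1$, where $L(\lambda)=\int e^{-\lambda s}d\nu(s)$.

We have $|L(\lambda)|<1$ for $\operatorname{Re}\lambda>0$, and
$$|L(i\xi)|=\prod_{j\ge1}|\cos(3^{-j}\xi)| .$$
This product is less than $1$ for $\xi\ne0$. For $|\xi|\ge3\pi/4$ it is at most $2^{-1/2}$, since some $3^{-j}|\xi|$ then lies in $[\pi/4,3\pi/4]$. The function $L$ is entire and uniformly continuous on vertical strips. Hence there is $\gamma>0$ such that $0$ is the only spectral value in $\{\operatorname{Re}\lambda>-\gamma\}$. The spectral hypothesis of Theorem A thus holds.

Each convolution power $\nu^{*n}$ is of pure type by the Jessen–Wintner theorem [JW]. It is not absolutely continuous, because $|L(2\pi i\,3^k)|$ is a nonzero constant for $k\ge0$. So the renewal measure $U=\sum_{n\ge0}\nu^{*n}$ is singular.

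Fix $t\ge2$. A random walk with step law $\nu$ visits $(t-2,t)$ almost surely, so $U((t-2,t))\ge1$. Choose a compact Lebesgue null set $Z\subset(t-2,t)$ with $U(Z)\ge\frac12$.

For small $\delta>0$, the extension of the unit vector $f_\delta=\delta^{-1}1_{(-\delta,0)}$ is $U*f_\delta$. Thus $T(t)f_\delta$ has integral at least $\frac12$ over the set $Z-t+(-\delta,0)$, whose measure tends to $0$ with $\delta$. For a compact operator $V$, the functions $Vf_\delta$ are uniformly integrable. Therefore $\|T(t)-V\|\ge\frac12$. In particular, $\|T(t)(I-\Pi)\|\ge\frac12$ for all $t\ge2$. ∎

## 7. Proof of Theorem C

Let $X$ be a complex Banach lattice and let $0\ne u\in X_+$. By Kakutani's theorem, the principal ideal generated by $u$ can be identified with a space $C(\Sigma)$, with $u$ corresponding to $1$. For $q>1$, the formula
$$\|f\|_{(q)}=\bigl\||f|^q\bigr\|_X^{1/q}$$
defines a lattice norm on $C(\Sigma)$, where the power is taken in $C(\Sigma)$. The triangle inequality follows from the convexity of $s\mapsto s^q$.

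The next lemma is an instance of Calderón's interpolation method [Ca].

**Lemma 7.** *Suppose $S\in\mathcal L(X)$ leaves $C(\Sigma)$ invariant and has norm at most $M$ on it. Then*
$$\|Sf\|_{(q)}\le M^{1-1/q}\,\|S\|_{\mathcal L(X)}^{1/q}\,\|f\|_{(q)}\qquad(f\in C(\Sigma)).$$

*Proof.* By homogeneity, assume $|f|\le1$. For $\operatorname{Re}\zeta>0$ put $f_\zeta=|f|^{q\zeta}\operatorname{sgn}f$. This is a holomorphic function with values in the unit ball of $C(\Sigma)$, and $f_{1/q}=f$.

For $x\in\Sigma$, the function $\log|(Sf_\zeta)(x)|$ is subharmonic in $\zeta$ and at most $\log M$. In the strip $0<\operatorname{Re}\zeta<1$, the right edge has harmonic measure $1/q$ at the point $1/q$. Let $m$ be that part of the harmonic measure, normalised to mass one. Then
$$\log|(Sf)(x)|\le\Bigl(1-\frac1q\Bigr)\log M+\frac1q\int\log|(Sf_{1+iy})(x)|\,dm(y).$$
Jensen's inequality gives
$$|Sf|^q\le M^{q-1}\int|Sf_{1+iy}|\,dm(y).$$
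The integral converges in $C(\Sigma)$, hence in $X$. Take norms in $X$ and use $|f_{1+iy}|=|f|^q$. ∎

**Proof of cyclicity.** Let $T$ act on the Banach lattice $E$, and rescale so that $s(A)=0$. Choose $\tau$ with $T(t)\ge0$ for $t\ge\tau$. Put $\phi=1_{[\tau,\tau+1]}$ and
$$S_k=T(e_{k\beta}\phi)\qquad(k\in\mathbb Z).$$
Then $S_k^n\prec S_0^n$. By (2), we have $r(S_0)\le1$, and it suffices to prove $r(S_k)\ge1$ for every $k$.

We use a trigonometric inequality in the manner of Mertens' proof that $\zeta(1+it)\neq0$. For every real $\alpha$ we have $1-\cos k\alpha\le k^2(1-\cos\alpha)$. Apply this with $\alpha-\beta t$ in place of $\alpha$ and integrate against $\phi^{*n}(t)T(t)f$. For $f\ge0$ this gives
$$k^2\operatorname{Re}(e^{i\alpha}S_1^nf)\le(k^2-1)S_0^nf+\operatorname{Re}(e^{ik\alpha}S_k^nf).\tag{6}$$

Lift the operators $S_k$ to an ultrapower $X$ of $E$, keeping the notation. Norms, domination and (6) are preserved. The boundary point $i\beta$ of $\sigma(A)$ is an approximate eigenvalue of $A$. Hence there is $0\ne z\in X$ with $S_1z=z$. In particular $r(S_0)\ge r(S_1)\ge1$, which settles $k=0$.

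Now fix $k\ne0$, $n\ge1$ and $\kappa>1$. Put
$$u=\sum_{j\ge0}\kappa^{-j}S_0^j|z| .$$
Then $|z|\le u$ and $S_0u\le\kappa u$. So every $S_j^n$ acts on the ideal $C(\Sigma)$ generated by $u$, with norm at most $\kappa^n$.

Let $v=|z|(\operatorname{sgn}z)^k$, with $v=0$ where $z=0$. Then $v\in C(\Sigma)$. We claim that
$$k^2|z|\le(k^2-1)S_0^n|z|+|S_k^nv|.\tag{7}$$
Fix $x\in\Sigma$ with $z(x)\ne0$. The functional $f\mapsto(S_0^nf)(x)$ is given by a positive measure $m_x$. By domination, $(S_j^nf)(x)=\int fh_j\,dm_x$ with $|h_j|\le1$. By (6), for $m_x$-almost every $y$,
$$k^2\operatorname{Re}\bigl(e^{i\alpha}h_1(y)\bigr)\le k^2-1+\operatorname{Re}\bigl(e^{ik\alpha}h_k(y)\bigr).$$
This holds for all rational $\alpha$ simultaneously, hence for all $\alpha$. Where $z(y)\ne0$, choose $e^{i\alpha}=\operatorname{sgn}(z(y)/z(x))$. Multiply by $|z(y)|$ and integrate. Since $S_1^nz=z$, we obtain (7) at $x$. At points where $z(x)=0$, (7) is trivial.

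Take $\|\cdot\|_{(q)}$-norms in (7), apply Lemma 7, and divide by $\|z\|_{(q)}=\|v\|_{(q)}>0$. This gives
$$k^2\le\kappa^n\Bigl((k^2-1)\|S_0^n\|^{1/q}+\|S_k^n\|^{1/q}\Bigr).$$
The vector $u$ no longer appears, so we may let $\kappa\downarrow1$. Multiplying by $q$ and rearranging,
$$(k^2-1)\,q\bigl(\|S_0^n\|^{1/q}-1\bigr)+q\bigl(\|S_k^n\|^{1/q}-1\bigr)\ge0 .$$
Letting $q\to\infty$ yields
$$\|S_0^n\|^{k^2-1}\,\|S_k^n\|\ge1 .$$
Take $n$-th roots and let $n\to\infty$. Since $r(S_0)=1$, we get $r(S_k)\ge1$. ∎

**Failure for individual eventual positivity.** Let $E$ be the space of functions on $\mathbb N\times\{1,2,3\}$ that have a limit at infinity, with the supremum norm. Let $\pi$ be a strictly positive probability measure giving equal weight to the three points of each block $\{n\}\times\{1,2,3\}$. Decompose
$$E=\mathbb C1\oplus E_1\oplus E_2 .$$
Here $E_1$ consists of the functions that are constant on each block and have $\pi$-mean zero. The space $E_2$ consists of the functions with sum zero on each block; these tend to $0$ at infinity.

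Let $J$ be a rotation by a right angle in the plane of vectors in $\mathbb R^3$ with sum zero. Define a bounded real operator $A$ by $A1=0$, by $A=-I$ on $E_1$, and by $A=J-\frac1n$ on the $n$-th block of $E_2$.

Then $e^{tA}f\to(\int f\,d\pi)\,1$ uniformly for every $f\in E$. So the semigroup is individually eventually positive. However, $s(A)=0$ and $\sigma(A)\cap i\mathbb R=\{0,i,-i\}$, which is not cyclic. ∎

## References

[AG] S. Arora, J. Glück, Spectrum and convergence of eventually positive operator semigroups, *Semigroup Forum* 103 (2021).

[Ar] L. Arnold, Stability of individually eventually positive semigroups on $L^p$-spaces, arXiv:2608.15038.

[Aro] S. Arora, Eventually positive semigroups: spectral and asymptotic analysis, arXiv:2405.16371.

[Ca] A. P. Calderón, Intermediate spaces and interpolation, the complex method, *Studia Math.* 24 (1964).

[CLR] C. Coine, M. Laforge, É. Ricard, Schur tests and estimates for positive semigroups on non commutative $L_p$, arXiv:2609.09339.

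[DF] P. G. Dodds, D. H. Fremlin, Compact operators in Banach lattices, *Israel J. Math.* 34 (1979).

[Do] A. Dobrick, On the cyclicity conjecture, arXiv:2610.10093.

[EN] K.-J. Engel, R. Nagel, *One-Parameter Semigroups for Linear Evolution Equations*, Springer, 2000.

[Ge] L. Gearhart, Spectral theory for contraction semigroups on Hilbert space, *Trans. Amer. Math. Soc.* 236 (1978).

[Gl] J. Glück, Growth rates and the peripheral spectrum of positive operators, arXiv:1512.07483.

[He] S. Heinrich, Ultraproducts in Banach space theory, *J. Reine Angew. Math.* 313 (1980).

[HP] E. Hille, R. S. Phillips, *Functional Analysis and Semi-Groups*, Amer. Math. Soc., 1957.

[Ja] S. Janson, *Gaussian Hilbert Spaces*, Cambridge Univ. Press, 1997.

[JW] B. Jessen, A. Wintner, Distribution functions and the Riemann zeta function, *Trans. Amer. Math. Soc.* 38 (1935).

[LM] Y. Latushkin, S. Montgomery-Smith, Evolutionary semigroups and Lyapunov theorems in Banach spaces, *J. Funct. Anal.* 127 (1995).

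[MM] J. Martínez, J. M. Mazón, $C_0$-semigroups norm continuous at infinity, *Semigroup Forum* 52 (1996).

[MS] S. Montgomery-Smith, Stability and dichotomy of positive semigroups on $L_p$, *Proc. Amer. Math. Soc.* 124 (1996).

[Na] R. Nagel (ed.), *One-parameter Semigroups of Positive Operators*, Lecture Notes in Math. 1184, Springer, 1986.

[Pr] J. Prüss, On the spectrum of $C_0$-semigroups, *Trans. Amer. Math. Soc.* 284 (1984).

[Th] H. R. Thieme, Balanced exponential growth of operator semigroups, *J. Math. Anal. Appl.* 223 (1998).

[Vo] H. Vogt, Stability of uniformly eventually positive $C_0$-semigroups on $L_p$-spaces, arXiv:2110.02310.

[We1] L. Weis, The stability of positive semigroups on $L_p$ spaces, *Proc. Amer. Math. Soc.* 123 (1995).

[We2] L. Weis, A short proof for the stability theorem for positive semigroups on $L_p(\mu)$, *Proc. Amer. Math. Soc.* 126 (1998).

[Za] J. Zabczyk, A note on $C_0$-semigroups, *Bull. Acad. Polon. Sci.* 23 (1975).
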